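# Curves of canonical degree $d(2g-2)$ from one curve of genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autissier, Chambert-Loir and Gasbarri used Shimura varieties to construct, for every $d\ge 2$, a $d$-fold with ample canonical bundle carrying a Zariski dense sequence of curves of canonical degree $d(2g-2)$, with $g\to\infty$. We give a short elementary proof. Our variety is the $d$-th power of the curve $y^2=x(x^2-3)(x^2-4)$, and density follows from the computation of a single derivative.

## 1. Introduction

We work over $\mathbf C$. Curves are irreducible and projective, and $g(Y)$ denotes the geometric genus of $Y$.

**Theorem.** *Let $C$ be the smooth curve of genus $2$ with affine equation*
$$y^2=x(x^2-3)(x^2-4).$$
*Let $d\ge2$ and $X=C^d$. Then $K_X$ is ample, and there are smooth curves $C_n$ and finite morphisms $f_n\colon C_n\to X$ such that:*

- *(a) $\deg f_n^*K_X=d\,(2g(C_n)-2)$;*
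- *(b) $g(C_n)\to\infty$;*
- *(c) $\bigcup_n f_n(C_n)$ is Zariski dense in $X$.*

*Moreover, each $f_n$ has nowhere vanishing differential and is birational onto its image.*

Consequently, no inequality $K_X\cdot Z\le A\,(2g(Z)-2)+B$ with $A<d$ holds for all curves $Z$ not contained in a fixed proper closed subset of $X$.

### Previous proofs

The existence of a smooth projective $d$-fold with ample canonical bundle and curves satisfying (a)–(c) is the main theorem of Autissier, Chambert-Loir and Gasbarri [ACG, Theorem 3]. See [L] and [CR, §5] for its relation to Vojta's conjectures.

Two proofs are given in [ACG]. The first constructs a totally geodesic curve in a compact quaternionic Shimura variety and computes its canonical degree by curvature. It then moves the curve by Hecke correspondences and applies weak approximation. The second uses powers of a Shimura curve, interpreted as a moduli space of abelian surfaces.

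The shortest variant I know takes a power of the quotient of the disc by a torsion-free cocompact arithmetic Fuchsian group. It still needs the construction of that group, the compactness theorem for its quotient, and the fact that the group has infinite index in its commensurator.

### What is new

The contribution of this note is the proof. It uses no arithmetic groups, moduli spaces, curvature or uniformization. We write down two étale maps to $C$ that agree at one point, and check that the ratio $\lambda$ of their derivatives there is not a root of unity. Fibre products then give curves satisfying (a) that all pass through one point of $X$, with tangent vectors $(\lambda^{m_1},\dots,\lambda^{m_d})$. No hypersurface can contain them all.

Beyond basic facts about coverings, the only theorems used are the Riemann–Hurwitz formula and the finiteness of the automorphism group of a curve of genus at least $2$. Sections 2 and 3 contain the complete proof.

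The first proof in [ACG] also gives density in the complex topology. Section 4 recovers this refinement for our $X$, using uniformization. We do not treat the further statements of [ACG] about general locally symmetric varieties.

### Source of the example

The equations are adapted from Elkies's tower of Shimura curves for the $(2,4,12)$ triangle group [E]. His map $T\mapsto T(4T-3)^2$ and involution $T\mapsto 3/(4T)$ lead, on putting $T=x^2/4$, to the polynomial $x^3-3x$ and the involution $x\mapsto 2\sqrt3/x$ used below. The iterated fibre products of §3 are the usual recursive towers, as in [E]. The number $\lambda$ is modelled on the derivative of a Hecke correspondence at a CM point.

Such an origin is unavoidable. By a theorem of Mochizuki, based on work of Margulis, étale correspondences with unbounded dynamics exist only on arithmetic hyperbolic curves ([M]; see [K, Theorem 3.10]). None of these results is used in the proof.

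## 2. Two étale maps

**Lemma.** *There are a smooth curve $D$, finite étale maps $p,q\colon D\to C$, and a point $a\in D$ such that*
$$p(a)=q(a),\qquad dq_a=\lambda\,dp_a,$$
*where $\lambda\in\mathbf C^*$ is not a root of unity.*

*Proof.* **The maps.** Put $P(x)=x(x^2-3)(x^2-4)$, $c=2\sqrt3$ and $\omega=e^{2\pi i/3}$. Let $D$ be the smooth curve of genus $3$ with affine equation
$$w^2=t(t^6+1).$$
It has the automorphism $\alpha(t,w)=(\omega t,\omega^2w)$. The identities
$$P(t+t^{-1})=(t^3+t^{-3})(t-t^{-1})^2,\qquad P(c/x)=c^3P(x)/x^6$$
show that
$$p(t,w)=\Bigl(t+t^{-1},\ \frac{(t-t^{-1})\,w}{t^2}\Bigr),\qquad
\beta(x,y)=\Bigl(\frac cx,\ \pm\frac{c^{3/2}\,y}{x^3}\Bigr)$$
define a morphism $p\colon D\to C$ and an automorphism $\beta$ of $C$. The sign will be chosen shortly.

The function $x$ has degree $2$ on $C$, and $t+t^{-1}$ has degree $4$ on $D$, so $\deg p=2$. Since $2g(D)-2=2\,(2g(C)-2)$, the Riemann–Hurwitz formula shows that $p$ is étale. Hence so is
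$$q=\beta\circ p\circ\alpha .$$

**The point.** Put $u=t+t^{-1}$ and $v=\omega t+\omega^2t^{-1}$. Then $x\circ p=u$ and $x\circ q=c/v$. From $1+\omega+\omega^2=0$ we get
$$u^2+uv+v^2=3. \tag{1}$$
The function $uv=\omega t^2-1+\omega^2t^{-2}$ takes the value $c$ at some point $a\in D$ with $t(a)\in\mathbf C^*$. The points $p(a)$ and $q(a)$ then have the same $x$-coordinate. Choose the sign in $\beta$ so that $p(a)=q(a)$.

At $a$ we have $uv=c$ and $u^2+v^2=3-c<0$, so $u(a)$ is not real. In particular it is not a root of $P$, so $x$ is a local coordinate at $p(a)$. As $p$ is étale, $du\ne0$ at $a$.

**The derivative.** Since $p$ and $q$ are étale, $dq_a=\lambda\,dp_a$ for some $\lambda\in\mathbf C^*$. From now on, evaluate everything at $a$. We have
$$\lambda\,du=d(c/v)=-\frac uv\,dv,\qquad (2u+v)\,du+(u+2v)\,dv=0,$$
the second relation being the differential of (1). Eliminating $dv$ gives
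$$U=\lambda V,\qquad\text{where } U=u(2u+v),\quad V=v(u+2v).$$
By (1),
$$U+V=6,\qquad UV=uv\,(6+3uv)=36+12\sqrt3 .$$
Therefore
$$\lambda+2+\lambda^{-1}=\frac{(U+V)^2}{UV}=\frac{3-\sqrt3}{2}.$$
This element of $\mathbf Q(\sqrt3)$ has norm $3/2$, so it is not an algebraic integer. Hence $\lambda$ is not a root of unity. ∎

## 3. Proof of the Theorem

The bundle $K_X=\bigotimes_j\operatorname{pr}_j^*K_C$ is ample because $K_C$ is.

Call a curve $Z\subset X$ *special* if all $d$ components of its normalization map $f\colon\widetilde Z\to C^d$ are finite étale. Then $f$ is finite and birational onto $Z$, and its differential vanishes nowhere. Each component pulls $K_C$ back to $K_{\widetilde Z}$, so
$$\deg f^*K_X=d\,(2g(Z)-2). \tag{2}$$

We will use the following observation.

> $(*)$ If $Y$ is a smooth curve and all components of $h\colon Y\to C^d$ are finite étale, then $h(Y)$ is special.

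Indeed, $h$ factors through the normalization of its image, and ramification indices multiply under composition.

### Step 1. The union of the special curves is Zariski dense

Take $D,p,q,a,\lambda$ from the Lemma, and put $o=p(a)$. For $N\ge0$, form the fibre product
$$W_N=\{(z_0,\dots,z_N)\in D^{N+1} : p(z_{i+1})=q(z_i)\text{ for }0\le i<N\}.$$
Forgetting the last or the first coordinate gives a map $W_N\to W_{N-1}$. This map is a base change of $p$ or of $q$, so it is finite étale. Since $W_0=D$, it follows that $W_N$ is a disjoint union of smooth curves and that every projection $z_i\colon W_N\to D$ is finite étale.

Let $Y$ be the component of $W_N$ containing $b=(a,\dots,a)$. The maps
$$h_i=p\circ z_i\colon Y\to C\qquad(0\le i\le N)$$
are finite étale and send $b$ to $o$. Since $h_{i+1}=q\circ z_i$, we have $dh_{i+1}=\lambda\,dh_i$ at $b$. Fix a local coordinate $s$ centred at $o$. Then $\tau=s\circ h_0$ is a local coordinate centred at $b$, and
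$$s\circ h_i=\lambda^i\tau+O(\tau^2).$$

Given integers $m_1,\dots,m_d\ge0$, take $N=\max_j m_j$. By $(*)$, the image of $(h_{m_1},\dots,h_{m_d})$ is a special curve. In the coordinates given by $s$ on each factor, it has a branch through $(o,\dots,o)$ of the form
$$\tau\longmapsto(\lambda^{m_1},\dots,\lambda^{m_d})\,\tau+O(\tau^2). \tag{3}$$

Suppose that all special curves lie in a proper closed subset of $X$. Then they lie in the zero set of a nonzero regular function $F$ near $(o,\dots,o)$. Let $F_k$, of degree $k$, be the lowest nonzero homogeneous part of the Taylor series of $F$. Substituting (3) into $F$ and taking the coefficient of $\tau^k$ gives
$$F_k(\lambda^{m_1},\dots,\lambda^{m_d})=0\qquad\text{for all }m_1,\dots,m_d\ge0 .$$
The set of powers of $\lambda$ is infinite, and a nonzero polynomial cannot vanish on a product of infinite sets. This is a contradiction.

### Step 2. Only finitely many special curves have a given genus $g$

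By Riemann–Hurwitz, each component of the normalization map of such a curve is an étale cover of $C$ of degree $g-1$. In particular $g\ge2$.

Since $\pi_1(C)$ is finitely generated, there are only finitely many covers of this degree up to isomorphism. So there are finitely many possibilities for the curve $\widetilde Z$. For each of them, the étale maps $\widetilde Z\to C$ form finitely many orbits under the finite group $\operatorname{Aut}(\widetilde Z)$. This leaves finitely many possibilities for $\widetilde Z\to C^d$.

### Conclusion

The special curves form a countable set by Step 2. This set is infinite by Step 1, because $d\ge2$. List them without repetition, and let $f_n\colon C_n\to X$ be their normalization maps. Then (a) is (2), (b) follows from Step 2, and (c) is Step 1. ∎

## 4. Complement: density in the complex topology

This section is not needed for the Theorem.

**Proposition.** *The union of the special curves is dense in $X$ for the complex topology.*

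*Proof.* For $\xi,\xi'\in C$, write $\xi\sim\xi'$ if there are a smooth curve $Y$, finite étale maps $h,h'\colon Y\to C$ and a point $\eta\in Y$ with $h(\eta)=\xi$ and $h'(\eta)=\xi'$. This is an equivalence relation: transitivity follows by taking a component of a fibre product. Let $S$ be the class of $o$.

Every point $(\xi_1,\dots,\xi_d)\in S^d$ lies on a special curve. To see this, choose data $(Y_j,h_j,h'_j,\eta_j)$ witnessing $o\sim\xi_j$. Take the component through $(\eta_1,\dots,\eta_d)$ of the fibre product of the maps $h_j$. Map it to $C^d$ by the $h'_j$, and apply $(*)$. It therefore suffices to show that $S$ is dense in $C$.

Let $\Delta$ be the unit disc, and let $\sigma\colon\Delta\to D$ be a universal covering with $\sigma(0)=a$. Both $\rho=p\circ\sigma$ and $q\circ\sigma$ are universal coverings of $C$ sending $0$ to $o$. They therefore differ by an automorphism of $\Delta$ fixing $0$, that is, by a rotation. Comparing derivatives gives $|\lambda|=1$ and
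$$q(\sigma(z))=\rho(\lambda z).$$
Hence $\rho(z)\sim\rho(\lambda z)$ for all $z\in\Delta$.

Let $E$ be the closure of $\rho^{-1}(S)$ in $\Delta$. It contains $0$. It is stable under the deck group $\Gamma$ of $\rho$ and under multiplication by $\lambda$. The powers of $\lambda$ are dense in the unit circle, so $E$ is stable under all rotations about $0$. It is then stable under all hyperbolic rotations about $\gamma(0)$, for each $\gamma\in\Gamma$.

Thus $E$ contains the hyperbolic circle with centre $\gamma(0)$ passing through $0$. Rotating this circle about $0$ fills the hyperbolic disc with centre $0$ and radius $2\operatorname{dist}(0,\gamma(0))$. These radii are unbounded, so $E=\Delta$. Hence $S$ is dense in $C$. ∎
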